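\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Vertical continua and bifurcation alternatives\\ for potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bifurcation theorems of Rabinowitz and Fadell--Rabinowitz, and Lu's extensions of them to non-$C^2$ functionals, say nothing about parameters near an eigenvalue $\lambda^*$ if the trivial solution is not isolated at $\lambda^*$. We show that their multiplicity conclusions hold unless the trivial solution lies in a continuum of solutions at $\lambda^*$. For a definite crossing we also treat this last case: either the solutions at $\lambda^*$ fill a disc whose dimension is the multiplicity, or there is a small nontrivial solution at one of $\lambda^*\pm t$ for all small $t$ outside a set of finite logarithmic measure. This bound on the exceptional set is optimal. For symmetric problems we obtain a Fadell--Rabinowitz inequality without any alternative, valid outside a set of density zero.
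\end{abstract}

\section{Introduction}

Consider two $C^1$ functionals $\cL,\hL$ on an open neighborhood $U$ of the origin in a real Hilbert space $H$, both vanishing at $0$ together with their derivatives. Put $\cL_\lambda=\cL-\lambda\hL$. The equation
\begin{equation}\label{e:main}
\cL'(u)=\lambda\hL'(u)
\end{equation}
has the trivial solution $u=0$ for all $\lambda$. Let $\lambda^*$ be an isolated eigenvalue of the linearized problem, of finite multiplicity $\nu$. For $\cL\in C^2$ and $\hL(u)=\frac12\|u\|^2$, Rabinowitz \cite{Ra} proved that at least one of the following holds:
\begin{description}
\item[(i)] $0$ is not an isolated solution of \eqref{e:main} with $\lambda=\lambda^*$;
\item[(ii)] for all $\lambda\ne\lambda^*$ near $\lambda^*$ there is a nontrivial solution, tending to $0$ as $\lambda\to\lambda^*$;
\item[(iii)] for all $\lambda\ne\lambda^*$ near $\lambda^*$ on one side there are two nontrivial solutions, tending to $0$ as $\lambda\to\lambda^*$.
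\end{description}
Versions with symmetry are due to Fadell and Rabinowitz \cite{FR1,FR2} and to Bartsch and Clapp \cite{BC}. The smoothness assumptions were lowered in \cite{IS,CH,Ca}. Lu \cite[Theorem 4.2]{L1} obtained the alternative for a class of non-$C^2$ functionals suited to quasi-linear elliptic systems, and later refined (iii) in \cite{L2}.

All these results retain (i), and when (i) holds they give no solution with $\lambda\ne\lambda^*$. Yet (i) asserts only a sequence of solutions. The bifurcating set of a potential operator need not contain a connected branch \cite{Bo,To}, so one cannot pass from this sequence to a branch on general grounds. The purpose of this paper is to determine what happens in case (i).

(\textbf{Notation.} A \emph{continuum} is a compact connected set with more than one point. The outer Lebesgue measure of $E\subset(0,\infty)$ is $|E|$. We say that $E$ has \emph{density zero} if $|E\cap(0,T)|=o(T)$ as $T\to0$. The \emph{logarithmic measure} of a measurable $E$ is $\int_E dt/t$. The G\^ateaux derivative of a gradient $\nabla F$ is written $F''$, and (PS) is the Palais--Smale condition.)

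\begin{hypothesis}\label{h:basic}
The derivatives $\cL''(u)$ and $\hL''(u)$ exist at each $u\in U$ as bounded self-adjoint operators, and $\hL''(u)\to\hL''(0)$ in norm as $u\to0$. Moreover $\cL_{\lambda^*}''(u)=P(u)+Q$, where $Q$ is compact and self-adjoint, $P(u)\ge c_0I$ near $u=0$ for some $c_0>0$, and $P(u)h\to P(0)h$ for every $h\in H$ as $u\to0$. The space $Z=\ker\cL_{\lambda^*}''(0)$ has dimension $\nu\ge1$.
\end{hypothesis}

Let $\mu_\lambda$ be the Morse index of $\cL''_\lambda(0)$. We use three crossing conditions.
\begin{description}
\item[(J0)] $\cL''_\lambda(0)$ is invertible for $\lambda\ne\lambda^*$ near $\lambda^*$, and $\mu_\lambda$ has different values on the two sides of $\lambda^*$.
\item[(J1)] (J0) holds, and the two values are $\mu_{\lambda^*}$ and $\mu_{\lambda^*}+\nu$.
\item[(J2)] The form $(\hL''(0)z,z)$ is definite on $Z$.
\end{description}
We have (J2)$\Rightarrow$(J1)$\Rightarrow$(J0); see Theorem~\ref{t:red}. The assumptions of \cite[Theorem 4.2]{L1} imply Hypothesis~\ref{h:basic} and (J1): the compact part of the Hessian may vary with $u$ there, but its variation is small in norm and can be moved into $P(u)$. Condition (J2) holds in \cite{Ra} and in \cite[Corollaries 4.3, 4.4]{L1}.

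Define the \emph{vertical set}
$$\cK=\{u\in U\mid \cL'_{\lambda^*}(u)=0,\ \cL_{\lambda^*}(u)=0\}.$$
Our main result, Theorem~\ref{t:main}, is that under (J1) one may replace (i) by
\begin{description}
\item[(i*)] $\cK$ contains a continuum through $0$.
\end{description}
One would like to go further and prove that two branches always bifurcate, each being either vertical or defined over a whole one-sided interval. This is false, even for $C^\infty$ functions in the plane (Theorem~\ref{t:ex}). We prove the following instead.
\begin{itemize}
\item Under (J2), either $\cK$ is a $\nu$-dimensional disc near $0$, or there is a small nontrivial solution at $\lambda^*-t$ or $\lambda^*+t$ for all small $t$ outside a set of finite logarithmic measure (Theorem~\ref{t:log}). This bound is optimal, and (J2) cannot be weakened to (J1).
\item For even functionals satisfying (J2), the numbers $N(\lambda)$ of pairs of small nontrivial solutions satisfy
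$$N(\lambda^*-t)+\dim\cK+N(\lambda^*+t)\ge\nu$$
for $t$ outside a set of density zero (Corollary~\ref{c:dim}).
\item Under (J0) alone, either (i*) holds or there is a small nontrivial solution for every $\lambda$ near $\lambda^*$ on one side. This has a global form (Theorem~\ref{t:global}).
\end{itemize}

Here is the main idea. After a finite-dimensional reduction, $0$ is a local minimum on one side of $\lambda^*$ and a local maximum on the other. We enlarge a neighborhood of $0$ by ascending deformations of the first function, and another by descending deformations of the second. The boundary of their intersection surrounds $0$. Its category is bounded by the number of critical points met in the two processes, plus a contribution from $\cK$. The use of an index of such boundaries goes back to \cite{Ra,FR1}. Under (J2) we combine this with Struwe's monotonicity trick \cite{St}, which Jeanjean \cite{Je} applied to bifurcation from the continuous spectrum. The component of $0$ in a zero-level critical set also appears in the work of Jiang, Tanaka and Zhang \cite{JTZ} on Clark's theorem.

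\textsf{Outline of the paper.} Section~\ref{s:pre} contains the deformation lemma. Sections~\ref{s:rab} and~\ref{s:eq} treat problems without and with symmetry, and Section~\ref{s:ex} gives the counterexamples. Section~\ref{s:app} applies the results to elliptic systems. The reduction is proved in the Appendix. In all proofs we take $\lambda^*=0$, replacing $\cL$ by $\cL_{\lambda^*}$.

\part{Abstract bifurcation theory}

\section{Preliminary materials}\label{s:pre}

Let $Z$ be a Euclidean space of dimension $\nu\ge1$ with an orthogonal action of a compact Lie group $G$, possibly trivial. Write $B_r=\{z\in Z\mid |z|<r\}$.

\begin{hypothesis}\label{h:F}
The functions $f_\lambda\in C^1(B_R)$, $|\lambda|\le\delta$, are invariant and vanish at $0$. Both $f_\lambda(z)$ and $\nabla f_\lambda(z)$ are continuous in $(\lambda,z)$. The origin is a strict local minimum of $f_\lambda$ for $\lambda<0$ and a strict local maximum for $\lambda>0$.
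\end{hypothesis}

\begin{hypothesis}\label{h:M}
In addition, $f_\lambda(z)$ is $C^1$ in $(\lambda,z)$, the function $g=-\partial_\lambda f_\lambda|_{\lambda=0}$ increases strictly along each ray from $0$, and for some $a_1,a_2>0$,
$$a_1|z|^2\le-\partial_\lambda f_\lambda(z)\le a_2|z|^2,\qquad |\partial_\lambda f_\lambda(z)+g(z)|\le a_2|\lambda|.$$
\end{hypothesis}

By Theorem~\ref{t:red}, equation \eqref{e:main} reduces to $\nabla f_\lambda(z)=0$, where Hypothesis~\ref{h:F} holds under (J1) and both hypotheses hold under (J2). Near $0$, the set $\cK$ corresponds to
$$K=\{z\in B_R\mid f_0(z)=0,\ \nabla f_0(z)=0\}.$$
Put $F_t^-=f_{-t}$ and $F_t^+=-f_t$. For $t>0$ both have a strict local minimum at $0$.

For an invariant set $A\subset Z\setminus\{0\}$, let $\cat A$ be the least number of invariant open subsets of $Z\setminus\{0\}$ that cover $A$ and can each be deformed equivariantly, within $Z\setminus\{0\}$, into one orbit. This number is finite, monotone and subadditive. It is preserved by equivariant homeomorphisms of $Z\setminus\{0\}$ and equals $1$ on an orbit. Every $A$ has an invariant open neighborhood of the same category. Set
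$$\kappa=\min\{\cat\partial D\mid D\text{ is a bounded invariant open neighborhood of }0\}.$$

\begin{lemma}\label{l:kappa}
We have $\kappa\ge2$ if $G$ is trivial, $\kappa\ge\nu$ if $G=\{\pm\mathrm{id}\}$, and $\kappa\ge\nu/2$ if $G=S^1$ fixes only $0$.
\end{lemma}
\begin{proof}
Since $\deg(\mathrm{id},D,0)=1$, the set $\partial D$ is not contractible in $Z\setminus\{0\}$. In the other two cases $\cat$ is bounded below by the genus and by the cohomological index of \cite{FR2}, respectively. Their values on $\partial D$ are $\nu$ and $\nu/2$.
\end{proof}

Fix $r<R$. For $F=F_t^\pm$ let $K_c(F)$ be the set of critical points of $F$ in $\bar B_r$ at level $c$, and put
$$w_r(F)=\sum_{c>0}\cat K_c(F).$$
Then $F$ has at least $w_r(F)$ nontrivial critical orbits in $\bar B_r$.

\begin{lemma}\label{l:bar}
Under Hypothesis~\ref{h:F}, let $\Gamma\subset B_R\setminus K$ be compact and invariant. There are $\gamma,t_0>0$ and a smooth invariant function $\beta:Z\to[0,\gamma]$, equal to $\gamma$ on $\Gamma$ and to $0$ near $0$, such that for $F=F_t^\pm$ and $0<t\le t_0$,
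\begin{equation}\label{e:bar}
|\nabla F|\ge2|\nabla\beta|\quad\text{on }\{0\le F\le\gamma\}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $0\in K$. Take a smooth invariant $\chi:Z\to[0,1]$, equal to $1$ on $\Gamma$, with compact support in $B_R\setminus K$. On this support $\max\{|f_0|,|\nabla f_0|\}\ge3b$ for some $b>0$. Choose $\gamma\in(0,b]$ with $\gamma|\nabla\chi|\le b$, and put $\beta=\gamma\chi$. Choose $t_0$ so that $|f_\lambda-f_0|\le b$ and $|\nabla f_\lambda-\nabla f_0|\le b$ on the support for $|\lambda|\le t_0$. At a point of the support with $0\le F\le\gamma$ we have $|f_0|\le2b$. Hence $|\nabla f_0|\ge3b$ and $|\nabla F|\ge2b$.
\end{proof}

Given $\beta$, such an $F$, and an invariant open neighborhood $\Omega\subset B_r$ of $0$, call an invariant open set $D$ \emph{admissible} if
$$0\in D,\qquad \bar D\subset\Omega,\qquad F\ge\beta\ \text{ on }\bar D.$$
For integers $j\ge0$ define
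$$e_j(F)=\sup\{c\mid \cat(\partial D\cap\{F<c\})\le j\text{ for some admissible }D\}.$$
Small balls are admissible, so $0<e_0(F)\le e_1(F)\le\dots\le\infty$.

\begin{lemma}\label{l:def}
Let $M\subset\Omega$ be compact and invariant. Suppose $w_r(F)\le p$ and $e_p(F)<\infty$. Then there are $j\le p$ and $\varepsilon>0$ with the following property. For each $c'<c:=e_j(F)$ there are an admissible $D$ and an invariant $A\subset\partial D$ such that
$$\cat A\le j,\qquad F\ge c'\ \text{ on }\partial D\setminus A,\qquad F\ge c+\varepsilon\ \text{ on }(\partial D\setminus A)\cap M.$$
\end{lemma}
\begin{proof}
Since $p+1>w_r(F)$, some value $c$ occurs among $e_0(F),\dots,e_p(F)$ more than $k:=\cat K_c(F)$ times. Thus $e_{j-k}(F)=e_j(F)=c$ for some $k\le j\le p$. Let $O\supset K_c(F)$ be invariant and open with $\cat O=k$. The compact set $\Sigma=(\{F=c\}\cap M)\setminus O$ contains no critical point.

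Take a smooth nonnegative invariant cut-off function, equal to $1$ on $\Sigma$, with compact support in $\Omega\cap\{\nabla F\ne0\}$. Multiply it by a radial mollification of $\nabla F$ that differs from $\nabla F$ by at most $|\nabla F|/3$ on this support. The resulting smooth equivariant field $Y$ does not vanish on $\Sigma$ and satisfies
$$\langle\nabla F,Y\rangle\ge\tfrac12|\nabla F||Y|.$$
Along its flow $F$ is nondecreasing. By \eqref{e:bar}, so is $F-\beta$ as long as $0\le F\le\gamma$. Since $\beta\le\gamma$, the time-one map $h$ sends admissible sets to admissible sets.

We have $F\circ h^{-1}<c$ on $(\{F\le c\}\cap M)\setminus O$. By compactness there is $\varepsilon>0$ with
\begin{equation}\label{e:push}
F\circ h^{-1}<c-\varepsilon\quad\text{on }(\{F\le c+\varepsilon\}\cap M)\setminus O.
\end{equation}
We may assume $c'>c-\varepsilon$. Choose an admissible $D_0$ such that $A_0=\partial D_0\cap\{F<c'\}$ has category at most $j-k$. Put $D=h(D_0)$ and $A=h(A_0)\cup(O\cap\partial D)$. For $y\in\partial D\setminus A$ we have $F(y)\ge F(h^{-1}y)\ge c'$. If also $y\in M$, then \eqref{e:push} gives $F(y)>c+\varepsilon$.
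\end{proof}

\section{Bifurcation results of Rabinowitz type}\label{s:rab}

\subsection{Vertical continua}

We begin in finite dimensions. The corresponding statements \cite[Theorem 5.1]{Ca} and \cite[Theorem 5.1]{L1} yield solutions with $\lambda\neq0$ only when $0$ is an isolated critical point of $f_0$.

\begin{theorem}\label{t:fin}
Under Hypothesis~\ref{h:F}, suppose that $K$ contains no continuum through $0$. Then there are integers $n^\pm\ge0$ with $n^-+n^+\ge\kappa$ such that, for every $r\in(0,R)$, we have $w_r(F_t^\pm)\ge n^\pm$ for all sufficiently small $t>0$.
\end{theorem}
\begin{proof}
Fix $r$. The component of $0$ in the compact space $K\cap\bar B_r$ is $\{0\}$. So $0$ lies in a compact set $K_1\subset K\cap B_r$ that is open in $K$. Replacing $K_1$ by $GK_1$, we may assume it is invariant. Let $d=\dist(\cdot,K_1)$. Choose $\sigma>0$ so that $\{d\le2\sigma\}$ lies in $B_r$ and meets $K$ only in $K_1$. Apply Section~\ref{s:pre} with
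$$\Omega=\{d<2\sigma\},\qquad M=\{d\le\sigma\},\qquad\Gamma=\{\sigma\le d\le2\sigma\}.$$
Decrease $t_0$ so that $|f_\lambda-f_0|<\gamma/4$ on $\bar B_r$ for $|\lambda|\le t_0$.

For $F=F_t^\pm$ with $0<t\le t_0$, the inequality $w_r(F)\le p$ implies $e_p(F)\ge\gamma$. Indeed, otherwise Lemma~\ref{l:def} applies with $c=e_j(F)<\gamma$. Since $\partial D\setminus M\subset\Gamma$, it gives $F\ge\min\{c+\varepsilon,\gamma\}>c$ on $\partial D\setminus A$, contrary to the definition of $e_j(F)$.

Now let $t,t'\in(0,t_0]$, $F^-=F^-_t$ and $F^+=F^+_{t'}$, and suppose both $w_r(F^\pm)$ are finite. There are sets $D^\pm$, admissible for $F^\pm$, with
$$\cat\big(\partial D^\pm\cap\{F^\pm<\gamma/2\}\big)\le w_r(F^\pm).$$
On $\bar D^-\cap\bar D^+$ both $F^\pm$ are nonnegative, and their sum $f_{-t}-f_{t'}$ is less than $\gamma/2$. So each is less than $\gamma/2$ there, and the two displayed sets cover $\partial(D^-\cap D^+)$. Therefore
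\begin{equation}\label{e:sum}
w_r(F^-_t)+w_r(F^+_{t'})\ge\kappa\qquad\forall t,t'\in(0,t_0].
\end{equation}
The integers $\min\{\kappa,\liminf_{t\to0}w_r(F_t^\pm)\}$ are nondecreasing in $r$, so they have constant values $n^\pm$ for small $r$. By \eqref{e:sum}, $n^-+n^+\ge\kappa$.
\end{proof}

We can now strengthen \cite[Theorem 4.2]{L1} with no additional assumption.

\begin{theorem}\label{t:main}
Under Hypothesis~\ref{h:basic} and {\rm(J1)}, at least one of the following holds:
\begin{description}
\item[(i*)] $0$ lies in a continuum of solutions of \eqref{e:main} with $\lambda=\lambda^*$, on which $\cL_{\lambda^*}=0$;
\item[(ii)] for all $\lambda\ne\lambda^*$ near $\lambda^*$ there is a nontrivial solution, tending to $0$ as $\lambda\to\lambda^*$;
\item[(iii)] for all $\lambda\ne\lambda^*$ near $\lambda^*$ on one side there are two nontrivial solutions, tending to $0$ as $\lambda\to\lambda^*$.
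\end{description}
\end{theorem}
\begin{proof}
Let $\psi$ and $f_\lambda$ be given by Theorem~\ref{t:red}. The map $z\mapsto z+\psi(0,z)$ embeds $K$ in $\cK$. If (i*) fails, Theorem~\ref{t:fin} applies with trivial $G$ and gives $n^-+n^+\ge2$. If both $n^\pm$ are positive we obtain (ii), and otherwise (iii). The solutions can be chosen to tend to $0$ because $r$ is arbitrary.
\end{proof}

In particular, (ii) or (iii) holds whenever \eqref{e:main} has only countably many solutions at $\lambda^*$, or whenever its small nontrivial solutions at $\lambda^*$ have nonzero energy.

\subsection{Definite crossings}

Under (J2) even a vertical continuum removes few parameters, unless it has the largest possible dimension.

\begin{theorem}\label{t:log}
Under Hypothesis~\ref{h:basic} and {\rm(J2)}, at least one of the following holds:
\begin{description}
\item[(a)] near $0$, the solutions of \eqref{e:main} with $\lambda=\lambda^*$ form a Lipschitz graph over a neighborhood of $0$ in $Z$;
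\item[(b)] there is a set $E$ of finite logarithmic measure such that, for every small $t>0$ outside $E$, equation \eqref{e:main} has a nontrivial solution $u_t$ with $\lambda=\lambda^*-t$ or $\lambda=\lambda^*+t$, and $u_t\to0$ as $t\to0$.
\end{description}
\end{theorem}
\begin{proof}
The reduced family satisfies Hypotheses~\ref{h:F} and~\ref{h:M}. If $f_0$ vanishes near $0$, then (a) holds. Assume it does not. For $0<r<R$ let
$$E_r=\{t\in(0,\delta)\mid \text{neither }f_t\text{ nor }f_{-t}\text{ has a critical point in }\bar B_r\setminus\{0\}\}.$$
This is a Borel set, since its complement in $(0,\delta)$ is $\sigma$-compact. It suffices to prove that each $E_r$ has finite logarithmic measure. Indeed, we then take $r_k\downarrow0$, choose $T_k\downarrow0$ so that $E_{r_k}\cap(0,T_k]$ has logarithmic measure less than $2^{-k}$, and let $E$ be the union of these sets.

Fix $r$ and put $s_*=\min_{|z|=r/2}g(z)$. For $0<s\le s_*$, the set $V_s=\{g\le s\}$ is a compact star-shaped neighborhood of $0$ in $\bar B_{r/2}$, with boundary $\{g=s\}$. The function
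$$\alpha(s)=\max_{V_s}|f_0|$$
is continuous, nondecreasing and positive, and $\alpha(0+)=0$. Write $m(T)=|E_r\cap[T/2,T]|$.

\begin{claim}\label{c:step}
Let $0<T<\delta$ and $0<s\le s_*/2$. Suppose that $\eta\ge a_2T^2$, $\alpha(s)\le\eta$ and $s_*m(T)>28\eta$. Then $s+\eta/T\le s_*$ and $\alpha(s+\eta/T)\le4\eta$.
\end{claim}

The first assertion follows from $m(T)\le T/2$. For the second, let $F_t$ be either of the families $F_t^\pm$. For $0\le t\le T$, Hypothesis~\ref{h:M} gives
\begin{equation}\label{e:approx}
|F_t-F_0-tg|\le\eta,\qquad \partial_tF_t\ge\max\{0,\,g-\eta/T\}.
\end{equation}
For $t\in[T/2,T]$ define $c(t)=\inf_\xi\max F_t\circ\xi$, where $\xi$ runs over the paths in $\bar B_r$ from $0$ to $\partial B_r$. The function $c$ is positive and Lipschitz. Every path meets $\partial V_s$, so
\begin{equation}\label{e:low}
c(t)\ge\min_{\partial V_s}F_t\ge ts-2\eta.
\end{equation}

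\textbf{Step 1.} \emph{We have $c'\ge s-9\eta/T$ almost everywhere.}
Each path contains a point $z$ with $F_t(z)\ge c(t)$. If $g(z)<s$, then $F_t(z)\le tg(z)+2\eta$. By \eqref{e:low} it follows in all cases that $g(z)\ge s-8\eta/T$. Now \eqref{e:approx} gives $c(t+\tau)\ge c(t)+\tau(s-9\eta/T)$ for $0<\tau\le T-t$.

\textbf{Step 2.} \emph{We have $c'\ge s_*-\eta/T$ almost everywhere on $E_r$.}
Let $t\in E_r\cap[T/2,T)$. The level $c(t)$ contains no critical point in $\bar B_r$. Reversing the flow constructed in Lemma~\ref{l:def}, we obtain $\varepsilon>0$ and a homeomorphism $h$ of $\bar B_r$, fixing $0$ and $\partial B_r$, such that $F_t\circ h\le F_t$ and
$$F_t\circ h<c(t)\quad\text{on }\{F_t\le c(t)+\varepsilon\}\cap\bar B_{r/2}.$$
Let $0<\tau\le\min\{T-t,\varepsilon/s_*\}$. Suppose that $F_{t+\tau}<c(t)+\tau(s_*-\eta/T)$ on some path $\xi$. By \eqref{e:approx}, $F_t\le c(t)+\varepsilon$ on $\xi$, and $F_t<c(t)$ on the part of $\xi$ outside $B_{r/2}$. Thus $F_t<c(t)$ on $h\circ\xi$, which is impossible. Hence $c(t+\tau)\ge c(t)+\tau(s_*-\eta/T)$.

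\textbf{Step 3.} Integrating from $T/2$ and using \eqref{e:low}, we get
$$c(t)\ge ts-7\eta+\tfrac12s_*\,|E_r\cap[T/2,t]|.$$
So we can fix $t\in E_r\cap[T/2,T]$ such that $c(t)>ts+7\eta$ for both families $F^\pm$.

Let $s<s'\le s+\eta/T$ and suppose $\alpha(s')\le5\eta$. By \eqref{e:approx}, $F_t\le ts+7\eta$ on $V_{s'}$. Hence $V_{s'}$ lies in the component $D$ of $0$ in $\{z\in\bar B_r\mid F_t(z)<c(t)\}$. This component is path connected, so it misses $\partial B_r$. It is therefore open in $Z$, and $F_t=c(t)$ on $\partial D$. The minimum of $F_t$ on $\bar D\cap\{g\ge s\}$ is thus attained in $D$. Since $t\in E_r$, it is attained on $\partial V_s$. By \eqref{e:low} and \eqref{e:approx},
$$F_0\ge ts-2\eta-ts'-\eta\ge-4\eta\quad\text{on }V_{s'}\setminus V_s.$$
This holds for both $F_0=f_0$ and $F_0=-f_0$. We have shown that $\alpha(s')\le5\eta$ implies $\alpha(s')\le4\eta$. Claim~\ref{c:step} follows by continuity of $\alpha$.

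\textbf{Step 4.} \emph{Summation.} Put $\eta_i=4^{-i}$ and $s_i=\max\{s\le s_*\mid\alpha(s)\le\eta_i\}$. Since $\alpha>0$, we have $s_i\downarrow0$. Let $T$ run over the sufficiently small numbers $2^{-k}$. We must show that $\sum_T m(T)/T<\infty$.

The terms with $s_*m(T)\le112a_2T^2$ have finite sum. For every other $T$, define $i=i(T)$ by
$$28\eta_i<s_*m(T)\le112\eta_i.$$
Then $\eta_i\ge a_2T^2$, and $s_i\le s_*/2$ because $T$ is small. Claim~\ref{c:step} gives $\eta_i/T\le s_{i-1}-s_i$. For fixed $i$, the numbers $\eta_i/T$ with $i(T)=i$ are distinct terms of a geometric progression of ratio $2$. Their sum is therefore at most $2(s_{i-1}-s_i)$. So the remaining terms $m(T)/T$ have sum at most $(224/s_*)\sum_i(s_{i-1}-s_i)\le224$.
\end{proof}

\subsection{Arbitrary changes of the Morse index}

A change of Morse index is known to force bifurcation; see \cite{CL,Ki} and \cite[Section 3]{L1}. We now show that it gives solutions on a whole one-sided interval whenever the vertical component is compact. Let $\cC$ be the component of $0$ in $\cK$.

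\begin{theorem}\label{t:global}
Assume Hypothesis~\ref{h:basic} and {\rm(J0)}. Suppose that $\cC$ is compact and has a closed neighborhood, contained in $U$, on which $\cL_\lambda$ satisfies {\rm(PS)} for every $\lambda$ near $\lambda^*$. Then for all $\lambda\ne\lambda^*$ near $\lambda^*$ on one side, \eqref{e:main} has a nontrivial solution $u_\lambda$, and $\dist(u_\lambda,\cC)\to0$ as $\lambda\to\lambda^*$.
\end{theorem}
\begin{proof}
We use Lu's Morse lemma \cite[Theorem 2.1]{L3}; see also \cite[Theorem A.1]{L1}. It says that a $C^1$ functional whose Hessian has a decomposition as in Hypothesis~\ref{h:basic}, and is invertible at the critical point $0$, is equivalent to its quadratic part by a local homeomorphism. Thus, for small $\lambda\ne0$, the critical group $C_q(\cL_\lambda,0)$ is nonzero exactly for $q=\mu_\lambda$.

Suppose the conclusion fails. Then there are a closed neighborhood $N$ of $\cC$ and arbitrarily small $\lambda_1<0<\lambda_2$ such that $0$ is the only critical point of $F_i=\cL_{\lambda_i}$ in $N$. We may assume that (PS) holds on $N$ and that $\hL$ and $\nabla\hL$ are bounded there.

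The set $\cC$ is a component of the compact set $\cK\cap N$. So it lies in a compact set $K_1\subset\cK\cap\operatorname{int}N$ that is open in $\cK$. Let $d=\dist(\cdot,K_1)$. Choose $\sigma\in(0,\frac12]$ so that $\{d\le4\sigma\}$ lies in $N$ and meets $\cK$ only in $K_1$. By (PS) there is $b>0$ with $\max\{|\cL_0|,\|\nabla\cL_0\|\}\ge3b$ on $\{\sigma\le d\le4\sigma\}$. Put $\gamma=b\sigma$ and $\beta=b\max\{d-\sigma,0\}$. Take $\lambda_i$ so small that $|F_i-\cL_0|\le\gamma/8$ and $\|\nabla F_i-\nabla\cL_0\|\le b$ on $N$. Then for $F=F_i$,
\begin{equation}\label{e:collar}
\|\nabla F\|\ge2b\quad\text{on }\{\sigma\le d\le4\sigma,\ |F|\le2\gamma\}.
\end{equation}
For $0\le c\le\gamma/2$ define pairs of Gromoll--Meyer type by
$$X_c=\{u\in N\mid\max\{F(u)-c,-\gamma\}+\beta(u)\le\gamma\},\qquad Y_c=X_c\cap\{F\le c-\gamma\}.$$
The set $X_c$ is a closed neighborhood of $0$ inside $\{d\le3\sigma\}$, and $|F|\le2\gamma$ on $X_c\setminus Y_c$. Since $\beta$ is $b$-Lipschitz, \eqref{e:collar} shows that $F+\beta$ does not increase there along a descending pseudo-gradient flow. So an orbit starting in $X_c$ stays in $X_c$ until it reaches $Y_c$.

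The deformation lemmas \cite[Chapter I, \S3]{Ch}, whose retractions follow these orbits, therefore apply inside $X_c$. They show that $X_c^0=X_c\cap\{F\le0\}$ is a deformation retract of $X_c$, and that $Y_c$ is a deformation retract of $X_c^0\setminus\{0\}$. Thus inclusions induce isomorphisms
$$H_*(X_c,Y_c)\longleftarrow H_*(X_c^0,Y_c)\longrightarrow H_*(X_c^0,X_c^0\setminus\{0\})=C_*(F,0).$$
By naturality and excision, $(X_c,Y_c)\subset(X_{c'},Y_{c'})$ induces an isomorphism for $c<c'$. Since $|F_1-F_2|\le\gamma/4$,
$$(X_0,Y_0)(F_1)\subset(X_{\gamma/4},Y_{\gamma/4})(F_2)\subset(X_{\gamma/2},Y_{\gamma/2})(F_1).$$
Hence $C_*(F_1,0)$ injects into $C_*(F_2,0)$, contradicting $\mu_{\lambda_1}\ne\mu_{\lambda_2}$.
\end{proof}

\begin{corollary}
Under Hypothesis~\ref{h:basic} and {\rm(J0)}, either {\rm(i*)} holds, or for all $\lambda\ne\lambda^*$ near $\lambda^*$ on one side there is a nontrivial solution, tending to $0$ as $\lambda\to\lambda^*$.
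\end{corollary}
\begin{proof}
By Theorem~\ref{t:red}, (PS) holds on a closed ball about $0$, so $\cK$ meets this ball in a compact set. If (i*) fails, then $0$ has arbitrarily small compact open neighborhoods in $\cK$. Thus $\cC=\{0\}$, and Theorem~\ref{t:global} applies.
\end{proof}

\section{Bifurcation for equivariant problems}\label{s:eq}

In this section a compact Lie group $G$ acts orthogonally on $H$, and $U,\cL,\hL$ are invariant. The number $\kappa$ refers to the induced action on $Z$. Theorems~\ref{t:fin} and~\ref{t:red} give the following at once.

\begin{theorem}\label{t:FR}
Under Hypothesis~\ref{h:basic} and {\rm(J1)}, either {\rm(i*)} holds, or there are integers $n^\pm\ge0$ with $n^-+n^+\ge\kappa$ such that, for all small $t>0$, equation \eqref{e:main} with $\lambda=\lambda^*\pm t$ has at least $n^\pm$ orbits of nontrivial solutions, tending to $0$ as $t\to0$.
\end{theorem}

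By Lemma~\ref{l:kappa}, this replaces (i) by (i*) in the Fadell--Rabinowitz type result \cite[Theorem 5.9]{L1}. Under (J2) we can count the vertical set instead of excluding it. Define
$$n^0=\sup_{0<\rho<R}\ \min\{\cat(K\cap\partial V)\mid V\subset B_\rho\text{ is an invariant open neighborhood of }0\}.$$
Fix any ball $\mathcal B\subset U$ about $0$, and let $N(\lambda)$ be the number of orbits of nontrivial solutions of \eqref{e:main} in $\mathcal B$.

\begin{theorem}\label{t:dens}
Under Hypothesis~\ref{h:basic} and {\rm(J2)}, for all $t>0$ outside a set of density zero,
$$N(\lambda^*-t)+n^0+N(\lambda^*+t)\ge\kappa.$$
\end{theorem}
\begin{proof}
Choose $r$ so small that $w_r(F_t^\pm)\le N(\pm t)$ for $0<t\le\delta$. If the assertion fails, there are integers $p^\pm\ge0$ with $p^-+n^0+p^+<\kappa$, and $\theta>0$, such that
$$E=\{t\mid w_r(F_t^-)\le p^-,\ w_r(F_t^+)\le p^+\}$$
satisfies $|E\cap(0,T)|>\theta T$ for arbitrarily small $T$. Put $a=a_1r^2/4$ and $\theta'=a\theta/\kappa$. Choose $\rho<r$ with $2a_2\rho^2<\theta'$. There are an invariant open neighborhood $V\subset B_\rho$ of $0$ and an invariant open set $O\supset K\cap\partial V$ with $\cat O\le n^0$. Apply Section~\ref{s:pre} with
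$$\Gamma=\partial V\setminus O,\qquad\Omega=B_r,\qquad M=\bar B_{r/2}.$$
Fix $T\le t_0$ as above with $\theta'T<2\gamma$. We claim that
\begin{equation}\label{e:grow}
e_{p^\pm}(F_T^\pm)>\theta'T.
\end{equation}

Drop the sign, and assume $e_p(F_T)<\infty$. Since $F_t$ increases with $t$, admissible sets remain admissible as $t$ increases. So each $e_j(F_t)$ is nondecreasing, and $S(t)=\sum_{j=0}^pe_j(F_t)$ is finite on $(0,T]$. For $t\in E\cap(0,T)$ apply Lemma~\ref{l:def} to $F_t$. Outside $M$ we have $F_{t+\tau}\ge F_t+a\tau$, so
$$F_{t+\tau}\ge\min\{c+\varepsilon,\ c'+a\tau\}\quad\text{on }\partial D\setminus A.$$
Letting $c'\uparrow c$ gives $e_j(F_{t+\tau})\ge e_j(F_t)+a\tau$ for small $\tau>0$. Thus $S'\ge a$ almost everywhere on $E\cap(0,T)$. It follows that $\kappa\, e_p(F_T)\ge S(T)>a\theta T$, which is \eqref{e:grow}.

Choose $D^\pm$ admissible for $F_T^\pm$ such that $A^\pm=\partial D^\pm\cap\{F_T^\pm<\theta'T\}$ has category at most $p^\pm$. On $\bar D^-\cap\bar D^+\cap\bar V$ we have $F_T^\pm\ge\beta\ge0$ and
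$$F_T^-+F_T^+=f_{-T}-f_T\le2a_2\rho^2T<\theta'T<2\gamma.$$
Hence this set misses $\Gamma$, and both $F_T^\pm$ are less than $\theta'T$ on it. Consequently $\partial(D^-\cap D^+\cap V)\subset A^-\cup O\cup A^+$. This gives $\kappa\le p^-+n^0+p^+$, a contradiction.
\end{proof}

\begin{corollary}\label{c:dim}
Under Hypothesis~\ref{h:basic} and {\rm(J2)}, let $\cL$ and $\hL$ be even, and let $N(\lambda)$ count pairs $\pm u$. Then, for all $t>0$ outside a set of density zero,
$$N(\lambda^*-t)+\dim(\cK\cap\mathcal B)+N(\lambda^*+t)\ge\nu,$$
where $\dim$ denotes topological dimension.
\end{corollary}
\begin{proof}
Let $m=\dim(\cK\cap\mathcal B)$. By Lemma~\ref{l:kappa} it suffices to show $n^0\le m$. There are arbitrarily small open neighborhoods $V_1$ of $0$ in $Z$ with $\dim(K\cap\partial V_1)\le m-1$. By the sum theorem the same bound holds for $V=V_1\cap(-V_1)$; see \cite[Chapter III]{HW}. The image of $K\cap\partial V$ in the connected manifold $(Z\setminus\{0\})/\{\pm\mathrm{id}\}$ is compact and has dimension at most $m-1$. So it has category at most $m$ in that manifold \cite{Pa}. Lifting the homotopies gives $\cat(K\cap\partial V)\le m$.
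\end{proof}

\begin{remark}
Equality occurs for every splitting $\nu=p+m+q$. On $\R^\nu$ take $\cL(u)=|u|^2\sum b_iu_i^2$ and $\hL(u)=\frac12|u|^2$, with $p$ distinct negative, $m$ zero and $q$ distinct positive coefficients $b_i$. The nontrivial solutions are the eigenvectors of $\operatorname{diag}(b_i)$, with $\lambda=4b_i|u|^2$. The exceptional set cannot be omitted, by Theorem~\ref{t:ex}. We have not determined whether density zero is the optimal bound for it in Theorem~\ref{t:dens}.
\end{remark}

\section{Sharpness of the alternatives}\label{s:ex}

The first example lies in the original setting of \cite{Ra}, with $\lambda^*=0$ and $\nu=2$.

\begin{theorem}\label{t:ex}
Let $\varepsilon_j\in[0,\frac12]$, $j\ge3$, satisfy $\sum\varepsilon_j<\infty$. There is a $C^\infty$ function $f$ on $\{u\in\R^2\mid|u|<\frac12\}$, flat at $0$, such that the equation $\nabla f(u)=\lambda u$ has the following properties:
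\begin{description}
\item[(1)] for $\lambda=0$ its solution set is the radius $[0,\frac12)\times\{0\}$;
\item[(2)] it has no nontrivial solution if $|\lambda|\in E:=\bigcup_{j\ge3}[e^{-j-\varepsilon_j},e^{-j}]$.
\end{description}
There is also an even function with these properties, with the radius replaced by a diameter.
\end{theorem}

Thus the continuum in (i*) can be one segment ending at $0$ while (ii) and (iii) both fail. Moreover, given any weight $W(t)\to\infty$ as $t\to0$, we can choose $(\varepsilon_j)$ so that $\int_EW(t)\,dt/t=\infty$. In this sense finite logarithmic measure is optimal in Theorem~\ref{t:log}.

\begin{proof}
On $[2,\infty)$ put $k(\tau)=\tau^{-2}+\sum_jk_j(\tau)$. Here $k_j$ is smooth with values in $[0,1]$, equals $1$ on $[j,j+\varepsilon_j]$, is supported within distance $j^{-2}$ of that interval, and has $n$th derivative $O(j^{2n})$ for each $n$. Then $\tau^{-2}\le k\le2$, the function $k$ is integrable, and each of its derivatives grows at most polynomially. Define
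$$S(\tau)=\int_\tau^\infty k,\qquad\Phi(s,\tau)=e^{-\tau}\big(s-S(\tau)\big).$$
For $0<s<\frac18$ let $\vartheta=S^{-1}(s)$ and $\ell=\vartheta^{-3}$. Since $S(\tau)\ge1/\tau$, we have $\vartheta\ge1/s>8$. Clearly $\Phi>0$ for $\tau>\vartheta$, and
$$\Phi_s=e^{-\tau},\qquad\Phi_\tau=e^{-\tau}\big(k(\tau)+S(\tau)-s\big).$$
For $\vartheta\le\tau\le\vartheta+\ell$ we have $s-S(\tau)\le2\ell<(\vartheta+1)^{-2}\le k(\tau)$, so $\Phi_\tau>0$.

Choose a smooth even function $m$ with $m(x)=|x|$ for $|x|\ge1$ and $m''>0$ on $(-1,1)$. Then $m>0$, $m(x)\ge|x|$, and $m-xm'>0$ on $(-1,1)$. On the disc slit along the given radius use the coordinates $s=|u|^2/2$ and $b=\cot(\theta/2)$, where $\theta\in(0,2\pi)$ is the polar angle. Set
$$\omega=\ell\,m(b/\ell),\qquad\tau=\vartheta+\omega,\qquad f=\frac b\omega\,\Phi(s,\tau).$$

The quantities $|u|^{-1}$, $\vartheta$, $|b|$, $\ell^{-1}$, $\omega^{-1}$ and $|\vartheta'|=1/k(\vartheta)$ are all bounded by a constant times a power of $\tau$. By the chain rule, each partial derivative of $f$ with respect to $u$ is $O(\tau^Ne^{-\tau})$ for some $N$. As $u$ approaches the slit, including its endpoint $0$, we have $\tau\to\infty$. So $f$, extended by zero, is smooth and flat on the slit. Nonzero points of the slit solve the equation exactly when $\lambda=0$.

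Off the slit the equation reads $\partial_bf=0$, $\partial_sf=\lambda$. If $x=b/\ell$ satisfies $|x|\le1$, then $0<\omega\le\ell$ and
$$\partial_bf=\frac{m(x)-xm'(x)}{\ell\,m(x)^2}\,\Phi+\frac{xm'(x)}{m(x)}\,\Phi_\tau>0.$$
So a solution has $|b|>\ell$, where $f=\pm\Phi(s,\vartheta+|b|)$. The equations become $\Phi_\tau=0$ and $\lambda=\pm e^{-\tau}$. In particular $\lambda\ne0$ and $k(\tau)<s<1$, so $\tau\notin[j,j+\varepsilon_j]$ for all $j$. This proves (1) and (2). For the even example use $b=\cot\theta$ on both half discs.
\end{proof}

\begin{example}
Theorem~\ref{t:log} fails under (J1), even for polynomials. On $\R^4$ take
$$\cL=vw+3xv^2+x^3y^2,\qquad\hL=yw-x^2-v^2-3x^2y^2.$$
With $v_1=v-\lambda y$, the quadratic part of $\cL_\lambda$ is $v_1(w+\lambda v_1+2\lambda^2y)+\lambda x^2+\lambda^3y^2$. Its index is $1$ for $\lambda\ge0$ and $3$ for $\lambda<0$, so (J1) holds at $\lambda^*=0$ with $\nu=2$. The equations $\partial_w\cL_\lambda=\partial_v\cL_\lambda=0$ give $v=\lambda y$ and $w=-(6x+2\lambda)v$. The remaining two say that $(x,y)$ is a critical point of
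$$\lambda x^2+y^2(x+\lambda)^3.$$
For $\lambda\ne0$ this is a rescaling of the well-known polynomial $x^2+y^2(1+x)^3$, whose only critical point is $0$. For $\lambda=0$ the critical set is $\{xy=0\}$. Hence both (a) and (b) fail.
\end{example}

\part{An application}

\section{Bifurcations for quasi-linear elliptic systems}\label{s:app}

Let $\Omega\subset\R^n$ be bounded and open, let $H=W_0^{m,2}(\Omega,\R^N)$ with $m\ge1$, and write $\mathbf Du=(D^\alpha u)_{|\alpha|\le m}$. Consider
$$\cL(u)=\int_\Omega F(x,\mathbf Du)\,dx,\qquad\hL(u)=\int_\Omega\widehat F(x,\mathbf Du)\,dx.$$
Assume that $F(x,\xi)$ and $\widehat F(x,\xi)$ are measurable in $x$ and $C^2$ in $\xi$, have bounded second $\xi$-derivatives, and vanish with their first $\xi$-derivatives at $\xi=0$. Assume also that the Hessian of $F$ in the variables of order $m$ is uniformly positive definite, and that $\widehat F$ does not depend on these variables. Then \eqref{e:main} is the weak Dirichlet problem for a quasi-linear elliptic system of order $2m$, of the kind studied in \cite[Section 8]{L1}.

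\begin{theorem}
Suppose that $(\hL''(0)v,v)>0$ for all $v\ne0$, and let $\lambda^*$ be any eigenvalue of the linearized system. Then the conclusions of Theorems~\ref{t:main} and~\ref{t:log} hold. If $F$ and $\widehat F$ are even in $\xi$, so do those of Theorem~\ref{t:FR} and Corollary~\ref{c:dim}. Moreover, either $\cC$ is unbounded, or the system has a nontrivial solution $u_\lambda$ for every $\lambda\neq\lambda^*$ near $\lambda^*$ on one side, with $\dist(u_\lambda,\cC)\to0$.
\end{theorem}
\begin{proof}
By dominated convergence the functionals are $C^1$, and $\cL''(u)$ and $\hL''(u)$ exist and are strongly continuous in $u$. Since $H$ embeds compactly in $W^{m-1,2}$, the map $\hL''$ is norm continuous. For bounded $\lambda$, Young's inequality gives
$$(\cL''_\lambda(u)v,v)\ge c_0\|v\|_{m,2}^2-C\|v\|_{m-1,2}^2\qquad\forall u,v\in H.$$
So Hypothesis~\ref{h:basic} holds with $(Qv,v)=-C\|v\|^2_{m-1,2}$, and (J2) holds by assumption. Applied along segments, the same inequality gives (PS) on bounded closed sets. In particular $\cC$ is compact if it is bounded, and then Theorem~\ref{t:global} applies.
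\end{proof}

\part{Appendix}
\appendix

\section{The parameterized reduction}

The following is a saddle point reduction of the kind used in \cite{L3} and \cite[Appendix A]{L1}. We include a proof because we need the estimates in Hypothesis~\ref{h:M}.

\begin{theorem}\label{t:red}
Assume Hypothesis~\ref{h:basic} with $\lambda^*=0$. There are $\delta,R>0$ and a Lipschitz map $\psi:[-\delta,\delta]\times B_R\to Z^\perp$, with $\psi(\lambda,0)=0$, such that $f_\lambda(z)=\cL_\lambda(z+\psi(\lambda,z))$ has the following properties.
\begin{description}
\item[(a)] It is $C^1$ in $(\lambda,z)$. In a fixed neighborhood of $0$, the critical points of $\cL_\lambda$ are the points $z+\psi(\lambda,z)$ with $\nabla f_\lambda(z)=0$. Each $\cL_\lambda$, $|\lambda|\le\delta$, satisfies {\rm(PS)} on a fixed closed ball about $0$. In the setting of Section~\ref{s:eq}, $\psi$ is equivariant and $f_\lambda$ is invariant.
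\item[(b)] Under {\rm(J1)}, Hypothesis~\ref{h:F} holds, possibly after replacing $(\lambda,\hL)$ by $(-\lambda,-\hL)$.
\item[(c)] Condition {\rm(J2)} implies {\rm(J1)} and, with the same choice of sign, Hypothesis~\ref{h:M}.
\end{description}
\end{theorem}
\begin{proof}
(a) The operator $L=\cL''(0)$ is Fredholm, and its negative space $H^-$ has finite dimension. Let $W=Z^\perp=H^+\oplus H^-$, let $\Pi$ be the orthogonal projection onto $W$, and put $J(w^++w^-)=w^+-w^-$. By the uniform boundedness principle, $\cL''_\lambda(u)$ is bounded near $(0,0)$. Hence the gradients $\nabla\cL_\lambda$ are uniformly Lipschitz near $0$. We claim that for some $c>0$ and all small $(\lambda,u)$,
\begin{equation}\label{e:mono}
(\cL''_\lambda(u)w,Jw)=(\cL''_\lambda(u)w^+,w^+)-(\cL''_\lambda(u)w^-,w^-)\ge c\|w\|^2\quad\forall w\in W.
\end{equation}
It suffices to consider $\lambda=0$. On $H^-$ the estimate follows from strong convergence. If it failed on $H^+$, there would be $u_k\to0$ and unit vectors $w_k\rightharpoonup w$ in $H^+$ with $\limsup(\cL''(u_k)w_k,w_k)\le0$. Expanding $w_k=(w_k-w)+w$ gives
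$$(\cL''(u_k)w_k,w_k)\ge c_0\|w_k-w\|^2+(Lw,w)+o(1).$$
Then $w_k\to w=0$, a contradiction.

By \eqref{e:mono}, the map $T(w)=J\Pi\nabla\cL_\lambda(z+w)$ is Lipschitz and strongly monotone on a small closed ball in $W$, and $T(0)=O(|z|)$. For a small fixed $\sigma>0$ and all small $(\lambda,z)$, the map $I-\sigma T$ is a contraction of this ball into itself. Its fixed point $\psi(\lambda,z)$ is the unique zero of $T$, and
\begin{equation}\label{e:res}
c\|w-\psi(\lambda,z)\|\le\|\Pi\nabla\cL_\lambda(z+w)\|.
\end{equation}
Since $\cL_\lambda''(u)|_Z\to0$ in norm as $(\lambda,u)\to0$, taking $w=\psi(\lambda',z')$ yields
\begin{equation}\label{e:lip}
\|\psi(\lambda,z)-\psi(\lambda',z')\|\le\epsilon|z-z'|+C|\lambda-\lambda'|,
\end{equation}
where $\epsilon$ is arbitrarily small after shrinking the neighborhoods. The derivative of $\cL_\lambda$ at $z+\psi(\lambda,z)$ vanishes on $W$. With \eqref{e:lip}, this shows that $f$ is $C^1$ and
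$$\nabla f_\lambda(z)=\nabla\cL_\lambda(z+\psi(\lambda,z)),\qquad\partial_\lambda f_\lambda(z)=-\hL(z+\psi(\lambda,z)).$$
The correspondence of critical points and the equivariance follow from uniqueness. Condition (PS) follows from \eqref{e:res} and $\dim Z<\infty$.

(b) Fix a small $\lambda\ne0$ and put $L_\lambda=\cL''_\lambda(0)$. By \eqref{e:mono}, $\Pi L_\lambda|_W$ is invertible and has index $\mu_0$. Define the linear map $\Psi:Z\to W$ by $\Pi L_\lambda(z+\Psi z)=0$. Its graph is an $L_\lambda$-orthogonal complement of $W$. Hence the form $q(z)=(L_\lambda(z+\Psi z),z)$ has index $\mu_\lambda-\mu_0$, and it is nondegenerate exactly when $L_\lambda$ is invertible.

On this finite-dimensional graph, $\nabla\cL_\lambda$ is Lipschitz and G\^ateaux differentiable at $0$, hence Fr\'echet differentiable at $0$. So \eqref{e:res} gives $\psi(\lambda,z)=\Psi z+o(|z|)$, and
$$\langle\nabla f_\lambda(z),z\rangle=q(z)+o(|z|^2).$$
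Condition (J1) says precisely that $q$ is positive definite on one side of $0$ and negative definite on the other. This proves (b).

(c) We may assume that $\widehat B=\hL''(0)$ is positive definite on $Z$. Since $\Psi=O(|\lambda|)$, we have $q(z)=-\lambda(\widehat Bz,z)+O(\lambda^2|z|^2)$, which gives (J1). We also have $\nabla\hL(u)=\widehat Bu+o(\|u\|)$. The inequalities in Hypothesis~\ref{h:M} now follow from \eqref{e:lip} and the formula for $\partial_\lambda f_\lambda$. Finally, for a unit vector $e\in Z$ put $u(s)=se+\psi(0,se)$. Then $\|u(s)-se\|\le\epsilon s$, and $\|u'(s)-e\|\le\epsilon$ almost everywhere. Thus, for almost every $s\in(0,R)$,
$$\frac d{ds}g(se)=(\nabla\hL(u(s)),u'(s))=s\big[(\widehat Be,e)+O(\epsilon)+o(1)\big]>0,$$
provided $\epsilon$ and $R$ are small.
\end{proof}

\begin{remark}
If $\cL,\hL\in C^2$ and $\cL''_{\lambda^*}(0)$ is Fredholm, then \eqref{e:mono} holds by norm continuity, even for infinite Morse index. Under (J2) the proof above still gives Hypotheses~\ref{h:F} and~\ref{h:M}. So the conclusions of Theorems~\ref{t:main} and~\ref{t:log}, and of Section~\ref{s:eq} for invariant functionals, also hold in the full setting of \cite{Ra}.
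\end{remark}

\begin{thebibliography}{99}
\bibitem{BC} T. Bartsch and M. Clapp, Bifurcation theory for symmetric potential operators and the equivariant cup-length, \emph{Math. Z.} \textbf{204} (1990), 341--356.
\bibitem{Bo} R. B\"ohme, Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme, \emph{Math. Z.} \textbf{127} (1972), 105--126.
\bibitem{Ca} A. Canino, Variational bifurcation for quasilinear elliptic equations, \emph{Calc. Var. Partial Differential Equations} \textbf{18} (2003), 269--286.
\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.
\bibitem{CL} S.-N. Chow and R. Lauterbach, A bifurcation theorem for critical points of variational problems, \emph{Nonlinear Anal.} \textbf{12} (1988), 51--61.
\bibitem{CH} J.-N. Corvellec and A. Hantoute, Homotopical stability of isolated critical points of continuous functionals, \emph{Set-Valued Anal.} \textbf{10} (2002), 143--164.
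\bibitem{FR1} E. Fadell and P. H. Rabinowitz, Bifurcation for odd potential operators and an alternative topological index, \emph{J. Funct. Anal.} \textbf{26} (1977), 48--67.
\bibitem{FR2} E. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} \textbf{45} (1978), 139--174.
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{IS} A. Ioffe and E. Schwartzman, An extension of the Rabinowitz bifurcation theorem to Lipschitz potential operators in Hilbert spaces, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2725--2732.
\bibitem{Je} L. Jeanjean, Local conditions insuring bifurcation from the continuous spectrum, \emph{Math. Z.} \textbf{232} (1999), 651--664.
\bibitem{JTZ} G. Jiang, K. Tanaka and C. Zhang, Remarks on the Clark theorem, arXiv:1701.03570.
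\bibitem{Ki} H. Kielh\"ofer, A bifurcation theorem for potential operators, \emph{J. Funct. Anal.} \textbf{77} (1988), 1--8.
\bibitem{L1} G. Lu, Parameterized splitting theorems and bifurcations for potential operators, arXiv:1712.03479 (numbering as in the version of March 2020); see also Part I: Abstract theory, arXiv:2111.08689.
\bibitem{L2} G. Lu, A note on bifurcation theorems of Rabinowitz type, arXiv:2302.10045.
\bibitem{L3} G. Lu, Morse theory methods for a class of quasi-linear elliptic systems of higher order, \emph{Calc. Var. Partial Differential Equations} \textbf{58} (2019), Art. 134.
\bibitem{Pa} R. S. Palais, Lusternik--Schnirelman theory on Banach manifolds, \emph{Topology} \textbf{5} (1966), 115--132.
\bibitem{Ra} P. H. Rabinowitz, A bifurcation theorem for potential operators, \emph{J. Funct. Anal.} \textbf{25} (1977), 412--424.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} \textbf{160} (1988), 19--64.
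\bibitem{To} J. F. Toland, Path-connectedness in global bifurcation theory, arXiv:2104.04012.
\end{thebibliography}
\end{document}
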